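\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fa}{\mathfrak a}
\nc{\fs}{\mathfrak s}\nc{\ft}{\mathfrak t}\nc{\fl}{\mathfrak l}
\nc{\fsl}{\mathfrak{sl}}\nc{\fpsl}{\mathfrak{psl}}\nc{\fgl}{\mathfrak{gl}}
\nc{\fso}{\mathfrak{so}}\nc{\fsp}{\mathfrak{sp}}\nc{\osp}{\mathfrak{osp}}
\nc{\ZZ}{\mathbb Z}\nc{\QQ}{\mathbb Q}\nc{\RR}{\mathbb R}\nc{\CC}{\mathbb C}
\nc{\cA}{\mathcal A}\nc{\CO}{\mathcal O}\nc{\eps}{\varepsilon}
\nc{\ch}{\operatorname{ch}}\nc{\ad}{\operatorname{ad}}
\nc{\Hom}{\operatorname{Hom}}\nc{\Ker}{\operatorname{Ker}}
\nc{\gev}{\fg_{\bar 0}}\nc{\drho}{\dot\rho}\nc{\Lv}{\Lambda^{\mathrm{vac}}}

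\begin{document}
\title{Simple affine vertex superalgebras beyond admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorelik and Kac showed that, at an admissible level, the maximal ideal of a
universal affine vertex superalgebra not of type $D(2|1,a)$ is generated by the
maximal ideal of an even affine subalgebra. We prove this for all basic Lie
superalgebras with isotropic roots and all non-critical levels $k$, apart from
an explicit set of levels with $k+h^\vee=p/q$, $0<p\leq h^\vee$. For
$D(2|1,a)$, $\fpsl(n|n)$ and four other series no non-critical level is left
out. We classify the irreducible highest weight modules at these levels and
answer two questions of Gorelik and Kac.
\end{abstract}

\keywords{Affine Lie superalgebra, vertex algebra, admissible level,
singular vector, twisting functor}
\maketitle

\section{Introduction}
Let $\dot\fg$ be one of the simple Lie superalgebras
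$$\fsl(m|n)\ (m\ne n),\ \ \fpsl(n|n)\ (n\geq 2),\ \ \osp(M|2n)\ (M\geq 2),\ \
D(2|1,a),\ \ G(3),\ \ F(4),$$
where $m,n\geq1$, with a non-degenerate even invariant form $(-,-)$. Let
$2h^\vee$ be the eigenvalue of the Casimir operator on $\dot\fg$, and let $\fg$
be the non-twisted affinization of $\dot\fg$. We fix a level $k$ such that
$$\kappa:=k+h^\vee\neq0 .$$
The universal affine vertex superalgebra $V^k(\fg)$ has a unique maximal ideal
$J$, and $V_k(\fg):=V^k(\fg)/J$ is $L(k\Lambda_0)$ as a $\fg$-module. We want
to find generators of $J$ and to decide which modules $L(\lambda)$ are
$V_k(\fg)$-modules.

First let $\fs$ be the affinization of a simple Lie algebra, with Weyl vector
$\rho^\fs$. For a weight $\mu$ let $R_\mu$ be the set of real roots $\gamma$ of
$\fs$ with $\langle\mu,\gamma^\vee\rangle\in\ZZ$. The weight $\mu$ is
{\em admissible} \cite{KW88} if $\langle\mu+\rho^\fs,\gamma^\vee\rangle>0$ for
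all positive $\gamma\in R_\mu$ and $\QQ R_\mu$ contains all roots. The level $k$
is admissible for $\fs$ if $k\Lambda_0$ is. We will use the following results.

\begin{thm}\label{thm:A}
Let $k$ be admissible for $\fs$.
\begin{itemize}
\item[(i)] {\rm(Arakawa \cite{A})} A module $L_\fs(\mu)$ of level $k$ is a
$V_k(\fs)$-module if and only if $\mu$ is admissible and $R_\mu$ is isomorphic
to $R_{k\Lambda_0}$.
\item[(ii)] {\rm(Kac--Wakimoto \cite{KW89})} An $\fs$-module of level $k$ in the
category $\CO$ is completely reducible if all its irreducible subquotients have
admissible highest weights.
\end{itemize}
\end{thm}

\subsection{}
Gorelik and Kac \cite{GK} define admissible levels for
$\dot\fg\neq D(2|1,a)$ in terms of the affinization $\fg^\#$ of the larger simple
ideal of $\dot\fg_{\bar0}$. At these levels they prove that $J$ is generated by
the maximal ideal of $V^k(\fg^\#)$, so that a $V^k(\fg)$-module descends to
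$V_k(\fg)$ exactly when it descends to $V_k(\fg^\#)$. From this they derive an
analogue of Arakawa's theorem (\cite{GK}, Theorems 7.3.1, 7.3.2 and Proposition
7.4.1). The integral levels had been treated in \cite{GS18}, and $\osp(1|2n)$
in \cite{GS22}.

These levels form only a part of those with $J\ne0$. By \cite{GK07},
\cite{HR}, one has $J\neq0$ if and only if $\kappa/(\alpha,\alpha)\in\QQ_{>0}$
for some even root $\alpha$ of $\dot\fg$. For most $\dot\fg$ this allows both
signs of $\kappa$. The admissible levels have only one sign, and for several
types they also satisfy divisibility conditions.

\subsection{}\label{table}
We let the even subalgebra depend on the level. Let $\dot\fa$ be the sum of
those simple ideals of $\dot\fg_{\bar0}$ whose roots satisfy
$\kappa/(\alpha,\alpha)\in\QQ_{>0}$. Let $\fa$ be its affinization; the
affinizations $\fs$ of these ideals will be called the {\em factors} of $\fa$.
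If $\dot\fa=0$, then $J=0$, so {\em from now on $\dot\fa\neq0$}.

We normalise the form so that
$$\kappa=p/q\qquad\text{with $p,q$ coprime positive integers}.$$
The possibilities are listed below. In the first five rows the roots are
written in an orthogonal basis $\eps_1,\dots,\eps_r,\eta_1,\dots,\eta_s$ with
$(\eps_i,\eps_i)=1=-(\eta_j,\eta_j)$, and the roots of $\dot\fa$ are
combinations of the $\eps_i$. In the next four rows $\theta$ and $\theta_s$ are
the highest and the highest short root of $\dot\fa$, and $(\theta,\theta)=2$.
Note that $h^\vee$ may be negative.

{\small
$$\begin{array}{|c||l|c|c|l|l|l|}
\hline
 &\dot\fg&\dot\fa&h^\vee&\text{condition}&\gamma&n_\gamma\\
\hline
\mathrm{A}&\fsl(r|s),\ \fpsl(r|r)&\fsl_r&r-s&r\geq2&q\delta-\eps_1+\eps_r&p-h^\vee+1\\
\hline
\mathrm{O}&\osp(M|2s),\ M\geq4&\fso_M&M-2s-2&M\text{ even or }q\text{ odd}
 &q\delta-\eps_1-\eps_2&p-h^\vee+1\\
\mathrm{O}'& & & &M\text{ odd, }q\text{ even}&\frac q2\delta-\eps_1&p-h^\vee\\
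\hline
\mathrm{S}&\osp(M|2r),\ r\geq2&\fsp_{2r}&2r-M+2&p+qM\text{ even}
 &q\delta-2\eps_1&\frac{p-h^\vee}2+1\\
\mathrm{S}'& & & &p+qM\text{ odd}&q\delta-\eps_1-\eps_2&p-h^\vee+3\\
\hline
\mathrm{F}&F(4)&\fso_7&3&q\text{ odd}&q\delta-\theta&p-2\\
\mathrm{F}'& & & &q\text{ even}&\frac q2\delta-\theta_s&p-1\\
\hline
\mathrm{G}&G(3)&G_2&2&3\nmid q&q\delta-\theta&p-1\\
\mathrm{G}'& & & &3\mid q&\frac q3\delta-\theta_s&p-1\\
\hline
\end{array}$$}

There are two more cases, in which any normalisation with
$\kappa\in\QQ_{>0}$ will do:
\begin{itemize}
\item[(D)] $\dot\fg=D(2|1,a)$ and $\dot\fa\cong\fsl_2\times\fsl_2$;
\item[(R)] $\dot\fa\cong\fsl_2$ and $\dot\fg$ is $\osp(3|2s)$, $\osp(M|2)$ with
$M\geq3$, $D(2|1,a)$, $G(3)$ or $F(4)$.
\end{itemize}

To each factor of $\fa$ we attach a root $\gamma$ and a number $n_\gamma$,
see \S\ref{gamma}. Their values are given in the table; for $\dot\fa=\fso_4$ the
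second root is $q\delta-\eps_1+\eps_2$, with the same $n_\gamma$. We call $k$
{\em $\fa$-admissible} if $n_\gamma>0$ for each factor. In cases (D) and (R) this
always holds.

\begin{thm}\label{thm:main}
\mbox{}
\begin{itemize}
\item[(i)] The level $k$ is $\fa$-admissible if and only if it is admissible for
each factor of $\fa$ and the image of $V^k(\fa)$ in $V_k(\fg)$ is $V_k(\fa)$.
\item[(ii)] If $k$ is $\fa$-admissible, then $J$ is generated by the maximal
ideal of $V^k(\fa)$. Consequently, a $V^k(\fg)$-module is a $V_k(\fg)$-module if
and only if it is a $V_k(\fa)$-module.
\item[(iii)] Let $k$ be $\fa$-admissible. In case $(\mathrm G')$ assume that
$p\neq2$, and in case $(\mathrm D)$ that $(\alpha,\alpha)/2k\notin\ZZ$ for the
roots $\alpha$ of $\dot\fa$. Then $J$ is generated by vectors $v_\gamma$, one for
each factor of $\fa$, where $v_\gamma$ is singular for a suitable base of $\fg$
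and has weight $s_\gamma.k\Lambda_0=k\Lambda_0-n_\gamma\gamma$.
\end{itemize}
\end{thm}

\subsection{}
Comparing the table with the classification in \cite{GK}, one sees that every
admissible level in the sense of that paper is $\fa$-admissible, with
$\fa=\fg^\#$. Our results go further in the following ways.
\begin{itemize}
\item[$\bullet$] Theorem \ref{thm:main} covers all levels at which $\dot\fa$ is
the smaller part of $\dot\fg_{\bar0}$. For example, it applies to $\fsl(m|n)$,
$m\geq n\geq2$, at every rational $k<n-m$ (in the usual normalisation).
\item[$\bullet$] For the larger part it adds the families $(\mathrm S')$,
$(\mathrm F')$ and $(\mathrm G')$.
\item[$\bullet$] It determines $J$ at {\em every} non-critical level for
$$D(2|1,a),\quad\fpsl(n|n),\quad\fsl(n+1|n),\quad
\osp(M|2n)\ \text{ with }M=2n,\ 2n+1,\ 2n+2.$$
\item[$\bullet$] Theorem \ref{thm:class} classifies the irreducible highest weight
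$V_k(\fg)$-modules at all $\fa$-admissible levels.
\item[$\bullet$] Part (iii) gives a positive answer, at all admissible levels, to
the question in \cite{GK}, Remark 7.5.1. For our $\dot\fg$ the answer was known
for $q=1$ and for $\fsl(2|1)$.
\item[$\bullet$] Proposition \ref{prop:B11} gives a negative answer to the
question on $B(1|1)^{(1)}$ in \cite{GK}, Remark 7.3.3.
\end{itemize}
We do not determine $J$ when $n_\gamma\leq0$, which requires $p\leq h^\vee$. By
(i), these are exactly the levels at which $V_k(\fg)$ is not a module over an
admissible $V_k(\fa)$.

\subsubsection{Comment}
Defining relations at the special levels related to unitary minimal $W$-algebras
are studied in \cite{AKMP}. For $\osp(M|2)$ at large integral levels see
\cite{LogW}, Proposition 3.1. Modules at boundary admissible levels are studied in
\cite{LW}, and maximal ideals for Lie algebras at arbitrary non-critical levels
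in \cite{Max}.

The outline of the proof of (ii) is that of \cite{GS18}, \cite{GK}: the Casimir
operator is used to show that no irreducible subquotient of $J$ is a
$V_k(\fa)$-module. Combining odd reflexions with Enright functors \cite{IK} is
also an idea of \cite{GK15}, \cite{GS22}, \cite{GK}; we use these functors in the
form of localizations, as in \cite{Ark}, \cite{M}. Unlike \cite{GK}, we do not pass
to the superalgebra of an integral root system. Instead we attach to a subquotient
of $J$ a non-negative piecewise linear function on an alcove, and show that for a
$V_k(\fa)$-module this function would have to take a negative value.

\subsection{Index of definitions and notation}\mbox{}
\begin{center}
\begin{tabular}{ll}
wall, chamber, $C_0$, dominant point, $M_C(\Lambda)$, $L_C(\Lambda)$&\ref{chambers}\\
integral root, the functor $T$&\ref{twist}\\
$\cA$, $N^C$, $\Lambda_C(L)$&\ref{transport}\\
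simple integral root, $\gamma$-dominant module&\ref{dominance}\\
$\Lv$, $\gamma$, $n_\gamma$, $X_\gamma$&\ref{gamma}\\
straight gallery&\ref{straight}\\
the function $u$, reachable point&\ref{funu}
\end{tabular}
\end{center}

\section{Chambers and twisting functors}
Let $\fh$ be the Cartan subalgebra of $\fg$, and let $\Delta$, $\dot\Delta$ be the
root systems of $\fg$, $\dot\fg$. The real roots are $j\delta+\alpha$ with
$\alpha\in\dot\Delta$, $j\in\ZZ$; we call $j$ the {\em degree}. For $\fpsl(n|n)$ we
take the Kac--Moody version of $\fg$ (\cite{GK}, \S3.3). Then $\dot\Delta$ is the
root system of $\fgl(n|n)$, and the identity matrix acts by zero on our modules.
In this section all modules are $\fh$-semisimple and are considered up to a change
of parity. For odd reflexions we refer to \cite{S}.

\subsection{Chambers}\label{chambers}
Set $E:=\Hom(\ZZ\dot\Delta,\RR)$ and write $(\alpha,X)$ for the value of $X\in E$
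on $\alpha$. A vector having real inner products with $\dot\Delta$ thus defines a
point of $E$. We view $\xi=j\delta+\alpha\in\ZZ\Delta$ as the affine function
$$\xi(X):=j\kappa+(\alpha,X).$$
The zero set of a real root is its {\em wall}. The walls form a locally finite
arrangement and divide $E$ into {\em chambers}. Let $\Delta_C^+$ be the set of
roots which are positive on a chamber $C$.

Choose a base $\dot\Sigma$ of $\dot\Delta$, with Weyl vector $\drho$. We call $X$
{\em dominant} if $(\alpha,X)\geq0$ for all $\alpha\in\dot\Sigma$. Let $C_0$ be the
dominant chamber whose closure contains $0$. Then $\Delta^+_{C_0}$ is the usual
set of positive roots, and $\rho=h^\vee\Lambda_0+\drho$.

By induction on the distance from $C_0$, each $\Delta_C^+$ has a base $\Sigma_C$
whose elements correspond to the walls of $C$, and crossing a wall changes
$\Sigma_C$ by a reflection or by an odd reflexion. The Weyl vector $\rho_C$ is
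obtained from $\rho$ by subtracting the even roots and adding the odd roots of
$\Delta^+_{C_0}\setminus\Delta^+_C$. We denote by $M_C(\Lambda)$ and $L_C(\Lambda)$
the Verma module and the irreducible module with highest weight $\Lambda-\rho_C$
with respect to $\Sigma_C$.

Let $C'$ be the neighbour of $C$ across the wall of an isotropic root
$\beta\in\Sigma_C$. Then $\ch M_C(\Lambda)=\ch M_{C'}(\Lambda)$ and
\begin{equation}\label{eq:odd}
\begin{array}{ll}
M_C(\Lambda)=M_{C'}(\Lambda),\quad L_C(\Lambda)=L_{C'}(\Lambda)
 &\text{ if }(\Lambda,\beta)\ne0,\\
L_C(\Lambda)=L_{C'}(\Lambda+\beta)&\text{ if }(\Lambda,\beta)=0.
\end{array}
\end{equation}

\subsection{The functor $T$}\label{twist}
Fix a coset $\Xi\in\fh^*/\ZZ\Delta$. All modules below have their weights in
$\Xi$. By an {\em integral root} we mean an even real root $\gamma$ with
$\langle\Xi,\gamma^\vee\rangle\subset\ZZ$.

Let $C,C'$ be neighbours across the wall of an even root $\gamma\in\Delta_C^+$
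which is not integral. Take non-zero $e\in\fg_\gamma$ and $f\in\fg_{-\gamma}$. Let
$\ft\subset\fg$ be a subalgebra containing $\fh,e,f$, and let $N$ be a $\ft$-module
on which $e$ is locally nilpotent. Since $\ad f$ is nilpotent, we can localize at
$f$ and set
$$TN:=N[f^{-1}]/N .$$

\begin{lem}\label{lem:T}
\mbox{}
\begin{itemize}
\item[(i)] The functor $T$ is exact and commutes with restriction. The map
$N'\mapsto TN'$ is a bijection between the submodules of $N$ and those of $TN$.
\item[(ii)] Set $H:=\Ker e\subset N$. Then
$\ch N=\sum_{n\geq0}e^{-n\gamma}\ch H$ and $\ch TN=\sum_{n>0}e^{n\gamma}\ch H$.
\item[(iii)] For $\ft=\fg$, the module $N$ is a quotient of $M_C(\Lambda)$ if and
only if $TN$ is a quotient of $M_{C'}(\Lambda)$. One has
$TM_C(\Lambda)=M_{C'}(\Lambda)$ and $TL_C(\Lambda)=L_{C'}(\Lambda)$.
\item[(iv)] For $\ft=\gev$, the functor $T$ takes the irreducible module of
$C$-highest weight $\mu$ to the irreducible module of $C'$-highest weight
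$\mu+\gamma$.
\end{itemize}
\end{lem}
\begin{proof}
No eigenvalue of $\gamma^\vee$ on $N$ is an integer. So $N$ is a direct sum of
irreducible Verma modules over the copy of $\fsl_2$ generated by $e,f$, and
$$N=\bigoplus_{n\geq0}f^nH,\qquad TN=\bigoplus_{n>0}f^{-n}H .$$
This gives (ii) and all of (i) except the surjectivity.

Let $P\subset TN$ be a submodule. Over $\fsl_2$, the module $TN$ is a direct sum of
irreducible lowest weight modules with lowest vectors in $f^{-1}H$. Hence
$P=\bigoplus_{n>0}f^{-n}H'$ for some subspace $H'\subset H$. For the preimage
$\tilde P\subset N[f^{-1}]$ we get
$$P_\infty:=\bigcap_{n\geq0}f^n\tilde P=\CC[f,f^{-1}]H'.$$
If $(\ad f)^{c+1}=0$ on $\ft$, then $\ft f^n\tilde P\subset f^{n-c}\tilde P$ for
$n\geq c$. Thus $P_\infty$ is a $\ft$-submodule, and $P=T(P_\infty\cap N)$. This
proves (i).

For (iii) take a generic point $X$ of the common facet of $C$ and $C'$. Give a
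weight $\mu$ the height $(\mu-\Lambda+\rho_C)(X)$. Let $\fl$ be the sum of $\fh$ and
the root spaces of the roots vanishing at $X$; its derived algebra is $\fsl_2$ or
$\osp(1|2)$. A non-zero module $N$ is a quotient of $M_C(\Lambda)$ if and only if
\begin{itemize}
\item[(a)] $N$ has no weights of positive height;
\item[(b)] its part $N_0$ of height zero is the (irreducible) Verma $\fl$-module of
highest weight $\Lambda-\rho_C$;
\item[(c)] $N_0$ generates $N$.
\end{itemize}
The functor $T$ preserves heights. It takes the module in (b) to the irreducible
$\fl$-module of lowest weight $\Lambda-\rho_C+\gamma$, or $\Lambda-\rho_C+\gamma/2$
if $\gamma/2$ is a root. In both cases this weight is $\Lambda-\rho_{C'}$. By (i),
applied to $\fl$ and to $\fg$, conditions (a)--(c) hold for $(N,C)$ if and only if
they hold for $(TN,C')$. The formula for $TM_C(\Lambda)$ now follows by comparing
characters, and the formula for $TL_C(\Lambda)$ follows from (i). The same argument
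proves (iv).
\end{proof}

\subsection{Transport along a gallery}\label{transport}
Let $\cA$ be the connected component containing $C_0$ of the complement to the walls
of the integral roots. It is convex, so each chamber $C\subset\cA$ is joined to
$C_0$ by a gallery in $\cA$, that is, by a sequence of neighbouring chambers.

Let $N$ be a subquotient of $M_{C_0}(\Lambda)$. Moving along the gallery, apply $T$
at each wall of an even root and leave the module unchanged at each wall of an
isotropic root. We denote the result by $N^C$. By \S\ref{chambers} and Lemma
\ref{lem:T}, at each step we have a subquotient of a module with the character
$\ch M_C(\Lambda)$. In particular, the next step is defined.

\begin{lem}\label{lem:transport}
Let $L$ be an irreducible subquotient of $M_{C_0}(\Lambda)$. Then
$L^C=L_C(\Lambda_C(L))$ for a weight $\Lambda_C(L)$ which does not depend on the
gallery, and
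$$\Lambda-\Lambda_C(L)\in\ZZ_{\geq0}\Delta_C^+,\qquad
(\Lambda_C(L),\Lambda_C(L))=(\Lambda,\Lambda).$$
If $C'\subset\cA$ is the neighbour of $C$ across the wall of $\xi\in\Sigma_C$, then
\begin{equation}\label{eq:rule}
\Lambda_{C'}(L)=\begin{cases}
\Lambda_C(L)+\xi&\text{if }(\xi,\xi)=(\Lambda_C(L),\xi)=0,\\
\Lambda_C(L)&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}
\begin{proof}
Along a given gallery, \eqref{eq:rule} follows from \eqref{eq:odd} and Lemma
\ref{lem:T}. The inclusion holds since $\ch L^C\leq\ch M_C(\Lambda)$. The equality of
norms holds for $C_0$ by the action of the Casimir operator, and it is preserved by
\eqref{eq:rule}.

Given two galleries, let $\Pi$ be the product of $1-e^{-\gamma}$ over all even roots
$\gamma$ whose walls are crossed by one of them. By Lemma \ref{lem:T} (ii), each step
changes the product of $\Pi$ and the character at most by a sign. So the two
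resulting characters satisfy $\Pi\chi=\pm\Pi\chi'$. But $\Pi$ is invertible in the ring
of series supported in finitely many translates of $-\ZZ_{\geq0}\Sigma_C$. Hence
$\chi=\chi'$.
\end{proof}

\subsection{Dominance}\label{dominance}
An integral root is called {\em simple} if it is positive on $\cA$ and its wall
contains a facet of $\cA$. Let $\fs$ be the affinization of any simple ideal of
$\dot\fg_{\bar0}$. The simple integral roots belonging to $\fs$ form the base of the
system of integral roots of $\fs$.

Let $\gamma$ be one of them and let $N$ be as in \S\ref{transport}. We call $N$
{\em $\gamma$-dominant} if $\langle\mu+\rho^\fs,\gamma^\vee\rangle>0$ for the highest
weight $\mu$ of each irreducible $\gev$-subquotient of $N$.

\begin{lem}\label{lem:dom}
Let $C\subset\cA$ be a chamber having a facet on the wall of $\gamma$. Then $N$ is
$\gamma$-dominant if and only if $\fg_{-\gamma}$ acts locally nilpotently on $N^C$.
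For an irreducible module $N=L$ this is equivalent to
$\langle\Lambda_C(L),\gamma^\vee\rangle>0$.
\end{lem}
\begin{proof}
Let $\sigma$ be the sum of the even roots in $\Delta^+_{C_0}\setminus\Delta^+_C$, and
let $\sigma'$ be the sum of those belonging to $\fs$. By Lemma \ref{lem:T} (i), (iv),
the irreducible $\gev$-subquotients of $N^C$ have the highest weights $\mu+\sigma$,
with $\mu$ as above. The Weyl vector of $\fs$ for $C$ is $\rho^\fs-\sigma'$, the root
$\gamma$ is simple for this choice, and $(\sigma-\sigma',\gamma)=0$. Therefore
$$\langle\mu+\rho^\fs,\gamma^\vee\rangle=\langle\mu+\sigma,\gamma^\vee\rangle+1 .$$
So $N$ is $\gamma$-dominant if and only if $\fg_{-\gamma}$ is locally nilpotent on all
irreducible $\gev$-subquotients of $N^C$.

Suppose that $\fg_{-\gamma}$ is not locally nilpotent on $N^C$. It acts injectively on
the non-zero quotient of $N^C$ by the submodule of $\fg_{-\gamma}$-nilpotent vectors.
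Since $\gamma$ is integral, this quotient contains a weight vector $w$ which is killed
by $\fg_\gamma$ and has a negative $\gamma^\vee$-eigenvalue. The image of $w$ in an
irreducible quotient of $U(\gev)w$ is not $\fg_{-\gamma}$-nilpotent. This proves the
first claim.

The base $\Sigma_C$ contains $\gamma$ or $\gamma/2$. So $\fg_{-\gamma}$ is locally
nilpotent on $L^C$ if and only if the integer
$\langle\Lambda_C(L)-\rho_C,\gamma^\vee\rangle$ is non-negative. The second claim
follows, since $\langle\rho_C,\gamma^\vee\rangle$ is $1$ or $\frac12$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $k$ be admissible for $\fs$, and let $N$ be a non-zero subquotient of a Verma
$\fg$-module of level $k$. Then $N$ is a $V_k(\fs)$-module if and only if the integral
roots of $\fs$ form a system isomorphic to $R_{k\Lambda_0}$ and $N$ is
$\gamma$-dominant for each simple integral root $\gamma$ of $\fs$.
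\end{prop}
\begin{proof}
As an $[\fs,\fs]$-module, the irreducible $\gev$-module of highest weight $\mu$ is a
direct sum of copies of $L_\fs(\mu)$. Multiplicities are determined by characters.
Hence, over $[\fs,\fs]$, the irreducible $(\fs+\fh)$-subquotients of $N$ are the
modules $L_\fs(\mu)$ with $\mu$ as in \S\ref{dominance}. By Theorem \ref{thm:A} (i),
the conditions say that all of them are $V_k(\fs)$-modules. In that case, by Theorem
\ref{thm:A} (ii), each weight vector of $N$ generates a completely reducible
$(\fs+\fh)$-module. So $N$ is a sum of $V_k(\fs)$-modules.
\end{proof}

\section{$\fa$-admissible levels}
In this section and the next one $\Xi=k\Lambda_0+\ZZ\Delta$.

\subsection{Notation}\label{gamma}
Set $\Lv:=k\Lambda_0+\rho=\kappa\Lambda_0+\drho$. For any choice of $\dot\Sigma$, the
module $V^k(\fg)$ is a quotient of $M_{C_0}(\Lv)$. It is locally finite over
$\dot\fg$, so its subquotients are $\alpha$-dominant for all simple roots $\alpha$ of
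$\dot\fg_{\bar0}$.

An even root $j\delta+\alpha$ is integral if and only if
$2jk/(\alpha,\alpha)\in\ZZ$. Hence the simple integral roots of a factor $\fs$ of
$\fa$ are its simple roots of degree zero and one more root
$$\gamma=j_\gamma\delta-\alpha_\gamma .$$
Here $j_\gamma$ is the least positive degree of an integral root of $\fs$. The root
$\alpha_\gamma$ is the highest root if the long roots of this degree are integral, and
the highest short root otherwise (cf.\ \cite{KW08}). The wall of $\gamma$ meets the
line $\RR\alpha_\gamma$ at the point
$$X_\gamma:=\frac{j_\gamma\kappa}{(\alpha_\gamma,\alpha_\gamma)}\,\alpha_\gamma
\in\overline\cA .$$
Choose $\dot\Sigma$ so that $X_\gamma$ is dominant, and set
\begin{equation}\label{eq:n}
n_\gamma:=\langle\Lv,\gamma^\vee\rangle
=\frac{2j_\gamma\kappa}{(\alpha_\gamma,\alpha_\gamma)}
-\langle\drho,\alpha_\gamma^\vee\rangle,\qquad
\langle\drho,\alpha_\gamma^\vee\rangle
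=\frac12\sum_{\beta\in\dot\Delta:\,(\beta,\alpha_\gamma)>0}
\pm\langle\beta,\alpha_\gamma^\vee\rangle ,
\end{equation}
with the sign $+$ for even and $-$ for odd $\beta$. This does not depend on the choice
of such $\dot\Sigma$, and gives the last column of the table in \S\ref{table}. In cases
(D), (R) one gets $\langle\drho,\alpha_\gamma^\vee\rangle<0$, so $n_\gamma>0$.

\subsubsection{}\label{G3}
In cases (G), $(\mathrm G')$ we always use the following base. Let $\alpha_1$ and
$\alpha_2$ be the short and the long simple root of $G_2$; the fundamental weights are
$\theta_s$ and $\theta$. The odd roots are $\pm\eta$ and $\alpha\pm\eta$ with $\alpha$
short, where $(\eta,\eta)=-\frac23$. We take
$$\dot\Sigma=\{\alpha_1-\eta,\ \alpha_2,\ \eta\},\qquad
\drho=\theta-\theta_s+\tfrac12\eta .$$
One has $(\theta_s,\theta_s)=\frac23$ and $(\theta_s,\theta)=1$.

\subsection{Straight galleries}\label{straight}
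Let $X_\gamma$ be dominant. Take a generic dominant point close to $X_\gamma$, and
follow the ray from $0$ through this point until it meets the wall of $\gamma$. The
chambers on the way form a gallery in $\cA$, which we call {\em straight}. Its last
chamber $C$ has a facet on the wall of $\gamma$.

Each wall crossed by this gallery meets the segment $(0,X_\gamma]$ and belongs to a
root $j\delta-\beta$ with $j>0$. Then
$\langle j\delta-\beta,\gamma^\vee\rangle=\langle\beta,\alpha_\gamma^\vee\rangle>0$.
So \eqref{eq:rule} gives
\begin{equation}\label{eq:mono}
\langle\Lambda_C(L),\gamma^\vee\rangle\geq\langle\Lambda_{C_0}(L),\gamma^\vee\rangle .
\end{equation}
Equality holds if the gallery crosses no wall of an isotropic root orthogonal to
$\Lambda_{C_0}(L)$.

\begin{lem}\label{lem:iso}
Exclude cases $(\mathrm D)$, $(\mathrm R)$. Set $\ell=2$ in case $(\mathrm F')$,
$\ell=3$ in case $(\mathrm G')$ and $\ell=1$ otherwise. Let $\xi=j\delta-\beta$, $j>0$,
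be an isotropic root orthogonal to some $\Lambda\in\Lv+\ZZ\Delta$. Then
$j\kappa\geq p/\ell$. A straight gallery does not cross the wall of $\xi$, unless we
are in case $(\mathrm G')$ and $\xi=\gamma-\eta$.
\end{lem}
\begin{proof}
The number $jp/q=(\Lambda,\beta)$ lies in $\ZZ$ for the classical types, in
$\frac12\ZZ$ for $F(4)$ and in $\frac13\ZZ$ for $G(3)$. So $q/\ell$ divides $j$.

If $\ell=1$, then $(\beta,X_\gamma)\leq p/2$. In case $(\mathrm F')$ we have
$(\beta,X_\gamma)\leq p/4$. In these cases $\xi$ is positive on $[0,X_\gamma]$. In case
$(\mathrm G')$ we have $(\beta,X_\gamma)\leq p/3$, so $\xi$ vanishes on the segment only
if $\xi=\gamma\pm\eta$. The root $\gamma+\eta$ is positive along the gallery, since
$\gamma$ and $\eta$ are.
\end{proof}

\begin{prop}\label{prop:exist}
The level $k$ is $\fa$-admissible if and only if it is admissible for each factor of
$\fa$ and $L(k\Lambda_0)$ is a $V_k(\fa)$-module.
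\end{prop}
\begin{proof}
Let $\fs$ be a factor of $\fa$, and assume that $n_\gamma>0$. By \eqref{eq:mono} and
Lemma \ref{lem:dom}, the module $L(k\Lambda_0)$ is $\gamma$-dominant. So it is dominant
for all simple integral roots of $\fs$. One of its irreducible $\gev$-subquotients has
highest weight $k\Lambda_0$, so $k$ is admissible for $\fs$. By Proposition
\ref{prop:crit}, $L(k\Lambda_0)$ is a $V_k(\fs)$-module.

For the converse we may exclude (D), (R). By Proposition \ref{prop:crit},
$L(k\Lambda_0)$ is $\gamma$-dominant. In case $(\mathrm G')$ we have
$(\Lv,\gamma-\eta)=p/3\neq0$. So, by Lemma \ref{lem:iso}, equality holds in
\eqref{eq:mono} in all cases. Now Lemma \ref{lem:dom} gives $n_\gamma>0$.
\end{proof}

\section{Subquotients of the vacuum module}
This section is devoted to the proof of the following statement.

\begin{prop}\label{prop:unique}
If $k$ is $\fa$-admissible, then no irreducible subquotient of $J$ is a
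$V_k(\fa)$-module.
\end{prop}

Suppose that $L$ is such a subquotient. By Propositions \ref{prop:exist} and
\ref{prop:crit}, $L$ is dominant for all simple integral roots of $\fa$, whatever base
$\dot\Sigma$ we use. We will choose $\dot\Sigma$ in each case and obtain a contradiction.

\subsection{The function $u$}\label{funu}
For a chamber $C\subset\cA$ write
$$\Lambda_C(L)=\Lv-d_C\delta+\nu_C,\qquad\nu_C\in\ZZ\dot\Delta .$$
For $C=C_0$ we simply write $\Lambda$, $d$, $\nu$. Since $L$ is a subquotient of $J$, we
have $d>0$, and $\nu$ is the highest weight of a finite-dimensional irreducible
$\dot\fg$-module, the top of $L$. Set
$$u(X):=\bigl(\Lv-\Lambda_C(L)\bigr)(X)=\kappa d_C-(\nu_C,X)
\qquad\text{for }X\in\overline C .$$
Two chambers of $\cA$ whose closures contain $X$ are joined by a gallery in $\cA$ which
crosses only walls through $X$. So, by \eqref{eq:rule}, $u$ is a well defined continuous
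function on $\overline\cA$. Lemma \ref{lem:transport} gives
\begin{equation}\label{eq:u}
u\geq0,\qquad u(0)=\kappa d>0,\qquad 2\kappa d_C=(\nu_C+2\drho,\nu_C).
\end{equation}
If $X\in\overline C$ is given by a vector, the last formula can be written as
\begin{equation}\label{eq:v}
2u(X)+(\drho-X,\drho-X)=(v_C,v_C),\qquad\text{where }v_C:=\nu_C+\drho-X .
\end{equation}
Moreover,
\begin{equation}\label{eq:local}
(\Lambda_C(L),\xi)=(v_C,\beta)\qquad\text{if the root }\xi=j\delta+\beta
\text{ vanishes at }X .
\end{equation}

We call a dominant point $X\in\overline\cA$ {\em reachable} if no isotropic root of
non-zero degree which is orthogonal to $\Lambda$ vanishes on the open segment $(0,X)$.
Consider the open convex subset of $\cA$ on which all isotropic roots of
$\Delta^+_{C_0}$ orthogonal to $\Lambda$ are positive. All its chambers satisfy
$\Lambda_C(L)=\Lambda$, and its closure contains the reachable points. Hence
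\begin{equation}\label{eq:reach}
u(X)=\kappa d-(\nu,X)\geq0\qquad\text{if $X$ is reachable.}
\end{equation}

\subsubsection{}
In \S\S\ref{caseOS}--\ref{caseR} we write $\mu=\mu_++\mu_-$, where $\mu_+$ lies in the
span of the roots of $\dot\fa$ and $\mu_-$ is orthogonal to this span. The form is
negative definite on the second summand, apart from one case treated in \S\ref{irr}.
For the bases used there, $\drho_-$ is the Weyl vector of the roots orthogonal to
$\dot\fa$. Both $\nu_-$ and $\drho_-$ are dominant weights, so
$(\nu_-+2\drho_-,\nu_-)\leq0$, with equality only for $\nu_-=0$. Therefore
\begin{equation}\label{eq:upper}
0<2\kappa d\leq(\nu_++2\drho_+,\nu_+).
\end{equation}
In particular, $\nu_+\neq0$.

\subsection{Cases (O), $(\mathrm O')$, (S), $(\mathrm S')$}\label{caseOS}
Take the base given by the lexicographic order on the coordinates with respect to
$\eps_1,\dots,\eps_r,\eta_1,\dots,\eta_s$. Then
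$$(\drho,\eps_i)=\tfrac c2+1-i,$$
where $c=h^\vee$ for $\dot\fa=\fso_M$ and $c=h^\vee-2$ for $\dot\fa=\fsp_{2r}$. Write
$\nu_+=\sum\nu_i\eps_i$, with $\nu_i\in\ZZ$. We may assume that
$\nu_1\geq\dots\geq\nu_r\geq0$. Indeed, $\nu$ is the lexicographically largest weight
of the top of $L$. One can have $\nu_r<0$ only for $\dot\fa=\fso_{2r}$, and then we
replace $\eps_r$ by $-\eps_r$.

By Lemma \ref{lem:iso}, the point $\frac p2\sum\eps_i$ is reachable. So
\eqref{eq:reach} and \eqref{eq:upper} give
\begin{equation}\label{eq:osp}
p\sum_i\nu_i\ \leq\ 2\kappa d\ \leq\ \sum_i\nu_i(\nu_i+c+2-2i).
\end{equation}
By Lemmas \ref{lem:iso} and \ref{lem:dom} we have $(\Lambda,\gamma)>0$.

In cases $(\mathrm O')$, (S) this means $2\nu_1+c<p$. Then all factors $\nu_i+c+2-2i$
are less than $p$, which contradicts \eqref{eq:osp}.

In cases (O), $(\mathrm S')$ it means $\nu_1+\nu_2+c\leq p$. The factor with $i=1$ is at
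most $p$ and the others are less than $p$. So \eqref{eq:osp} forces
$\nu_+=\nu_1\eps_1$ and $2\kappa d=p\nu_1$. But in these cases the point $p\eps_1$ is
also reachable, so $\kappa d\geq p\nu_1$, a contradiction.

\subsection{Cases (G), $(\mathrm G')$}
We use the notation of \S\ref{G3}. Write $\nu_+=m_1\theta_s+m_2\theta$ with
$m_i\in\ZZ_{\geq0}$, and set
$$y:=(\nu,\theta)=m_1+2m_2>0,\qquad z:=\langle\nu,\theta_s^\vee\rangle=2m_1+3m_2\leq2y .$$
One has $(\nu_+,\nu_+)=\frac23m_1^2+2m_1m_2+2m_2^2\leq yz/3$ and
$2(\drho_+,\nu_+)=\frac23m_1+2m_2\leq y$. Thus
\begin{equation}\label{eq:G}
2\kappa d\leq y(z+3)/3 .
\end{equation}

In case (G), Lemmas \ref{lem:iso} and \ref{lem:dom} give
$(\Lambda,\gamma)=p-y-1>0$, and the point $\frac p2\theta$ is reachable. Hence
$py\leq2\kappa d\leq y(y+1)<py$, a contradiction.

In case $(\mathrm G')$, a straight gallery either does not change $\Lambda$ or adds
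$\gamma-\eta$ to it. So $\langle\Lambda,\gamma^\vee\rangle+2>0$. Since
$\langle\Lambda,\gamma^\vee\rangle=p-z-1$, we get $z\leq p$. The point $\frac p3\theta$
is reachable, so $2\kappa d\geq2py/3$. Together with \eqref{eq:G} this gives $p\leq3$.
As $p\geq2$ and $3\mid q$, we obtain $p=2$ and $\nu_+=\theta_s$.

Now $2\kappa d\geq\frac43$, and the right-hand side of \eqref{eq:upper} equals
$\frac43$. Hence $\nu_-=0$, that is, $\nu=\theta_s$. Since
$(\nu,\alpha_1-\eta)\neq0$, after the odd reflexion in $\alpha_1-\eta$ the top of $L$
has highest weight $\theta_s-\alpha_1+\eta$. This weight takes the value $-1$ on
$\alpha_1^\vee$, which is impossible for a finite-dimensional module.

\subsection{Case (R)}\label{caseR}
Let $\theta$ be the positive root of $\dot\fa$. Take a base for which $\theta$ is
dominant. The map $-s_\theta$ permutes the roots $\beta$ with $(\beta,\theta)>0$, so
$\drho_-$ is indeed the Weyl vector of the roots orthogonal to $\theta$. Recall that
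$(\drho,\theta)<0$. For $D(2|1,a)$ assume for the moment that $a\in\QQ$. By
\eqref{eq:upper}, $\nu_+$ is a positive multiple of $\theta$.

\subsubsection{}\label{R1}
Suppose that no isotropic root orthogonal to $\Lambda$ vanishes on $(0,X_\gamma]$. Then
$X_\gamma$ is reachable and $(\Lambda,\gamma)>0$, that is,
$(\theta,X_\gamma)>(\theta,\nu+\drho)$. Hence
$$(\nu,X_\gamma)>(\nu_+,\nu_++\drho_+)\geq\tfrac12(\nu_++2\drho_+,\nu_+)\geq\kappa d,$$
which contradicts \eqref{eq:reach}.

\subsubsection{}\label{R2}
Otherwise, let $X$ be the first point of $(0,X_\gamma]$ at which such a root
$j\delta+\beta$ vanishes. (No isotropic root is orthogonal to $\theta$, so $j\neq0$.)
The point $X$ is reachable, and $v:=\nu+\drho-X$ is orthogonal to $\beta$ by
\eqref{eq:local}. Since $(\drho,X)<0$, formulas \eqref{eq:u} and \eqref{eq:v} give
\begin{equation}\label{eq:R}
(v,v)\geq(\drho-X,\drho-X)>(\drho,\drho).
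\end{equation}
Write $v=t\beta+w$ with $(w,\theta)=0$. Then $(w,\beta)=0$ and $(v,v)=(w,w)$.

Let $\Delta'$ be the set of roots of $\dot\fg$ orthogonal to $\theta$ and $\beta$, and
let $\rho'$ be its Weyl vector:
$$\begin{array}{|c||c|c|c|c|c|}
\hline
\dot\fg&\osp(3|2s)&\osp(M|2)&D(2|1,a)&G(3)&F(4)\\
\hline
\Delta'&\osp(1|2s-2)&\fso_{M-2}&\emptyset&A_1\text{ (long)}&A_2\text{ (long)}\\
\hline
\end{array}$$
In each case $(\rho',\rho')=(\drho,\drho)$. For the first two types the contributions of
$\eps_1$ and $\eta_1$ to $(\drho,\drho)$ cancel. For the last three types both sides
equal $0$, $\frac14(\alpha,\alpha)$, $(\alpha,\alpha)$ respectively, where $\alpha$ is a
long root of $G_2$ or $B_3$.

For a simple root $\alpha$ of $\Delta'$ we have
$$\langle w,\alpha^\vee\rangle=\langle\nu_-+\drho_-,\alpha^\vee\rangle\geq1
=\langle\rho',\alpha^\vee\rangle .$$
So $w-\rho'$ is a dominant weight for $\Delta'$. The form is negative definite on
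$\theta^\perp$, whence $(w,w)\leq(\rho',\rho')=(\drho,\drho)$. This contradicts
\eqref{eq:R}.

\subsubsection{}\label{irr}
Let $\dot\fg=D(2|1,a)$ with $a\notin\QQ$. Denote the positive even roots by
$\theta=\theta_1,\theta_2,\theta_3$ and set $c_i:=(\theta_i,\theta_i)$. Then
$c_1+c_2+c_3=0$, $c_1\in\QQ_{>0}$ and $c_2\notin\QQ$. The odd roots are
$\frac12(\pm\theta_1\pm\theta_2\pm\theta_3)$, and
$\drho=\frac12(-\theta_1+\theta_2+\theta_3)$.

Write $\nu+\drho=\frac12\sum b_i\theta_i$, where $b_i\in\ZZ$ and $b_2,b_3>0$. The number
$8\kappa d=\sum c_ib_i^2$ is rational, so $b_2=b_3$. Thus $\nu$ and $\drho$ lie in the
real plane spanned by $\theta_1$ and $\theta_2+\theta_3$, which has signature $(1,1)$.
So \eqref{eq:upper} and \S\ref{R1} remain valid.

In \S\ref{R2} the number $(\nu+\drho,\beta)=-j\kappa$ is rational, so $\beta$ lies in the
same plane. Then $(v,\beta)=0$ gives $v\in\RR\beta$. Hence $(v,v)=0=(\drho,\drho)$, which
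again contradicts \eqref{eq:R}.

\subsection{Cases (A), (F), $(\mathrm F')$, (D)}
Here we find the required point by minimizing a function.

Let $W$ be the real span of the $\eps_i,\eta_j$ in case (A), and the real span of
$\dot\Delta$ otherwise. We have an orthogonal decomposition $W=W_+\oplus W_-$, where
$W_+$ is spanned by the $\eps_i$ in case (A) and by the roots of $\dot\fa$ otherwise.
The form is positive definite on $W_+$ and negative definite on $W_-$. We write
$\mu=\mu_++\mu_-$ and $(\mu,\mu)=|\mu_+|^2-|\mu_-|^2$.

Formulas \eqref{eq:u}--\eqref{eq:local} hold for any $\drho\in W$ satisfying
$2(\drho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\dot\Sigma$. We choose $\dot\Sigma$ and
$\drho$ as follows. In case (A) the simple roots are the differences of consecutive terms
of a sequence.
\begin{itemize}
\item[$\bullet$] (A), $r\geq s$. The sequence is
$\eps_1,\eta_1,\dots,\eps_s,\eta_s,\eps_{s+1},\dots,\eps_r$, and
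$\drho=\sum_{i>s}(s+1-i)\eps_i$.
\item[$\bullet$] (A), $r<s$. Set $t:=\lceil\frac{s-r}2\rceil$. The sequence is
$$\eta_1,\dots,\eta_t,\eps_1,\eta_{t+1},\eps_2,\dots,\eps_r,\eta_{t+r},\dots,\eta_s .$$
We take $\drho_+=0$. The numbers $(\drho,\eta_j)$ are then the $s-r$ consecutive integers
$1-t,\dots,s-r-t$ and $r$ additional zeros. So $|\drho_-|^2$ is the least possible sum of
squares of $s-r$ distinct integers.
\item[$\bullet$] (F), $(\mathrm F')$. The odd roots are
$\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\eta)$ with $(\eps_i,\eps_i)=1$ and
$(\eta,\eta)=-3$. The simple roots are $\eps_2-\eps_3$,
$\frac12(\eps_1-\eps_2+\eps_3-\eta)$ and $\frac12\eta\pm\frac12(\eps_1-\eps_2-\eps_3)$,
and $\drho=\eps_1+\eps_2$.
\item[$\bullet$] (D). All three simple roots are isotropic, and $\drho=0$.
\end{itemize}
In all cases an even root lies in $W_+$ if it is a root of $\dot\fa$, and in $W_-$
otherwise. All odd roots $\beta$ are isotropic, and
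\begin{equation}\label{eq:lattice}
(\mu_-,\beta_-)\in\ZZ\,|\beta_-|^2\qquad\text{for }\mu\in\drho+\ZZ\dot\Delta .
\end{equation}

\begin{lem}\label{lem:fixed}
There exist a chamber $C\subset\cA$ and a point $X\in W_+\cap\overline C$ such that
$v_C=\nu_C+\drho-X$ lies in $W_-$.
\end{lem}
\begin{proof}
Consider the function
\begin{equation}\label{eq:Phi}
\Phi(X):=2u(X)+|\drho_+-X|^2-|\drho_-|^2
\end{equation}
on $W_+\cap\overline\cA$. Since $u$ is continuous and non-negative, $\Phi$ attains its
minimum at some point $X$. By \eqref{eq:v}, $\Phi(X)=(v_C,v_C)$ for each chamber
$C\subset\cA$ with $X\in\overline C$. Among these chambers choose one for which
$|(v_C)_-|$ is minimal, and set $v:=v_C$. Suppose that $v_+\neq0$.

Take a generic vector $Y$ in the tangent cone of $C$ at $X$. As $t$ goes from $0$ to
$+\infty$, the direction $Y+tv_+$ crosses some of the walls through $X$, one at a time.
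We claim that it never crosses the wall of an integral root, or of an isotropic root
orthogonal to $\Lambda_C(L)$.

Otherwise let $\xi=j\delta+\beta$ be the first such root, taken positive before the
crossing. Then $(v_+,\beta)<0$. Up to this moment we have stayed in $\cA$, and the weight
$\Lambda_C(L)$ has not changed.

If $\xi$ is integral, then $\beta\in W_+$ and $\xi$ is a simple integral root of $\fa$. By
\eqref{eq:local} we have $(\Lambda_C(L),\xi)=(v_+,\beta)<0$. By Lemma \ref{lem:dom}, this
contradicts the $\xi$-dominance of $L$.

If $\xi$ is isotropic, then $(v,\beta)=0$, so $(v_-,\beta_-)>0$. By \eqref{eq:lattice},
$(v_-,\beta_-)=m|\beta_-|^2$ with $m\geq1$. The crossing replaces $v$ by $v+\beta$, and
$$|v_-+\beta_-|^2=|v_-|^2-(2m-1)|\beta_-|^2<|v_-|^2 .$$
This contradicts the choice of $C$, and the claim follows.

Thus, for small $\tau>0$, the point $X+\tau v_+$ lies in the closure of a chamber
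$C'\subset\cA$ with $\Lambda_{C'}(L)=\Lambda_C(L)$. Then
$$\Phi(X+\tau v_+)=(1-\tau)^2|v_+|^2-|v_-|^2<\Phi(X),$$
which contradicts the choice of $X$. Hence $v_+=0$.
\end{proof}

\subsubsection{}
Take $C$ and $X$ as in the lemma, and set $v:=v_C$. We claim that
$|v_-|\geq|\drho_-|$.

Only case (A) with $r<s$ needs a proof, since $\drho_-=0$ in the other cases. We use the
core of a weight diagram (cf.\ \cite{GrS}). For a chamber $C'\subset\cA$ with
$X\in\overline{C'}$ consider the formal combination of points of $\RR$
$$\sum_{j=1}^s\bigl[(v_{C'},\eta_j)\bigr]-\sum_{i=1}^r\bigl[(v_{C'},\eps_i)\bigr].$$
It does not depend on $C'$. Indeed, by \eqref{eq:rule} and \eqref{eq:local}, crossing a
wall through $X$ can only add $\pm(\eps_i-\eta_j)$ to $v_{C'}$, and only when
$(v_{C'},\eps_i)=(v_{C'},\eta_j)$. These two numbers then remain equal.

Take $C'$ whose closure contains a generic point of $W_+\cap\overline\cA$ close to $X$.
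The only roots vanishing at this point are the roots of $\fsl_s$ of degree zero. So $C'$
has a facet on the wall of each $\eta_j-\eta_{j+1}$. The module $L$ is dominant for these
roots, see \S\ref{gamma}. By Lemma \ref{lem:dom}, the sequence $(v_{C'},\eta_j)$ is
strictly monotone. Hence at least $s-r$ points have a positive coefficient in our
combination. Therefore the integers $(v,\eta_j)$ take at least $s-r$ distinct values,
which proves the claim.

\subsubsection{}
By \eqref{eq:v} we now have
$$2u(X)+|\drho_+-X|^2=|\drho_-|^2-|v_-|^2\leq0 .$$
So $X=\drho_+$ and $u(\drho_+)=0$. If $\drho_+=0$, this contradicts $u(0)>0$.

In the remaining cases $\drho=\drho_+$ is a dominant point, since all simple roots have
non-negative square length. Recall that $n_\gamma>0$. In case (A) this gives
$(\alpha,\drho)\leq r-s-1<p$ for all $\alpha\in\dot\Delta$. In cases (F),
$(\mathrm F')$ it gives $p\geq3$. So $(\alpha,\drho)\leq2<p$ for the long roots of
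$\fso_7$, and $(\alpha,\drho)\leq1<p/2$ for all other roots.

By Lemma \ref{lem:iso}, there is $t_0>1$ such that $t\drho$ is reachable for
$0\leq t\leq t_0$. By \eqref{eq:reach}, $u(t\drho)$ is an affine function of $t$ on this
interval. It is positive at $t=0$ and zero at $t=1$, so it is negative at $t=t_0$. This
contradicts \eqref{eq:u} and completes the proof of Proposition \ref{prop:unique}.\qed

\section{$V_k(\fg)$-modules}

\subsection{Proof of Theorem \ref{thm:main} (i), (ii)}
For a factor $\fs$ of $\fa$ let $J^\fs\subset V^k(\fs)\subset V^k(\fg)$ be the maximal
ideal. The vectors of $V^k(\fg)$ whose fields vanish on a given module form an ideal.
Hence, for an ideal $I$ of $V^k(\fg)$,
\begin{equation}\label{eq:ideal}
V^k(\fg)/I\ \text{ is a $V_k(\fs)$-module}\quad\Longleftrightarrow\quad J^\fs\subset I .
\end{equation}
So (i) is a restatement of Proposition \ref{prop:exist}.

Let $k$ be $\fa$-admissible, and let $I$ be the ideal generated by all $J^\fs$. By (i),
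$I\subset J$. By \eqref{eq:ideal}, all subquotients of $J/I$ are $V_k(\fa)$-modules. A
non-zero module has an irreducible subquotient, so Proposition \ref{prop:unique} gives
$J=I$. This proves (ii).\qed

\subsection{Proof of Theorem \ref{thm:main} (iii)}
Fix a factor $\fs$, a base for which $X_\gamma$ is dominant, and a straight gallery with
last chamber $C$.

\subsubsection{}
We claim that the gallery crosses no wall of an isotropic root orthogonal to $\Lv$ or to
$s_\gamma\Lv$. Outside (D), (R) this follows from Lemma \ref{lem:iso}, since in case
$(\mathrm G')$
$$(\Lv,\gamma-\eta)=p/3,\qquad(s_\gamma\Lv,\gamma-\eta)=(2-p)/3 .$$

In cases (D), (R) it is enough to check that no isotropic root orthogonal to $\Lv$
vanishes on the ray $\RR_{>0}X_\gamma$. Indeed, $s_\gamma$ acts on the line
$\RR X_\gamma$ by $tX_\gamma\mapsto(2-t)X_\gamma$. So we need
$(\drho,\beta)\notin\ZZ_{>0}\kappa$ for all isotropic $\beta\in\dot\Delta$ with
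$(\beta,\alpha_\gamma)>0$.

For $D(2|1,a)$, in the notation of \S\ref{irr}, the number $(\drho,\beta)$ is one of
$0$, $-c_1/2$, $c_2/2$, $c_3/2$. If $c_i/2\in\ZZ_{>0}\kappa$ with $i\neq1$, we are in the
excluded part of case (D). For the other algebras in (R), the only positive roots of
positive square length are $\theta$ and possibly $\theta/2$. They are not simple, since
$(\drho,\theta)<0$. Hence $(\drho,\beta)\leq0$ for all positive roots $\beta$. The claim
follows.

\subsubsection{}
By the claim, \eqref{eq:odd} and Lemma \ref{lem:T}, the module $V^k(\fg)^C$ is a quotient
of $M_C(\Lv)$. The base $\Sigma_C$ contains $\gamma$ or $\gamma/2$, the root $\gamma$ is
integral, and $n_\gamma>0$. So $M_C(\Lv)$ contains $M_C(s_\gamma\Lv)$, and
$\fg_{-\gamma}$ is locally nilpotent on the quotient.

By Lemma \ref{lem:T} (i), the image of $M_C(s_\gamma\Lv)$ in $V^k(\fg)^C$ equals
$N_\gamma^C$ for some submodule $N_\gamma\subset V^k(\fg)$. Go back along the gallery,
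using the claim, \eqref{eq:odd} and Lemma \ref{lem:T} (iii). We find that $N_\gamma$ is a
quotient of $M_{C_0}(s_\gamma\Lv)$. So it is generated by a singular vector $v_\gamma$ of
weight $k\Lambda_0-n_\gamma\gamma$, and $N_\gamma\subset J$.

By Lemma \ref{lem:dom}, the module $V^k(\fg)/N_\gamma$ is $\gamma$-dominant. By
Proposition \ref{prop:crit} it is a $V_k(\fs)$-module. So $J^\fs\subset N_\gamma$ by
\eqref{eq:ideal}; in particular, $v_\gamma\neq0$. Now (ii) gives
$J=\sum_\gamma N_\gamma$.\qed

\medskip
In the next theorem the integral roots and the alcove $\cA$ are taken for
$\Xi=\lambda+\ZZ\Delta$.

\begin{thm}\label{thm:class}
Let $k$ be $\fa$-admissible. A module $L=L(\lambda)$ of level $k$ is a $V_k(\fg)$-module
if and only if the following conditions hold for each factor $\fs$ of $\fa$:
\begin{itemize}
\item[(a)] the system $R_\lambda$ of integral roots of $\fs$ is isomorphic to
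$R_{k\Lambda_0}$;
\item[(b)] for each simple integral root $\gamma$ of $\fs$ one has
$\langle\Lambda_C(L),\gamma^\vee\rangle>0$, where $C\subset\cA$ is some (equivalently,
any) chamber with a facet on the wall of $\gamma$.
\end{itemize}
A $\fg$-module of level $k$ in the category $\CO$ is a $V_k(\fg)$-module if and only if
all its irreducible subquotients are.
\end{thm}
\begin{proof}
The first assertion follows from Theorem \ref{thm:main} (i), (ii), Proposition
\ref{prop:crit} and Lemma \ref{lem:dom}.

By Theorem \ref{thm:A} (ii), a module $N$ in $\CO$ is a $V_k(\fs)$-module if and only if
all its irreducible $(\fs+\fh)$-subquotients are. These subquotients are determined by
$\ch N$, which is the sum of the characters of the irreducible $\fg$-subquotients of $N$.
With Theorem \ref{thm:main} (ii), this gives the second assertion.
\end{proof}

\subsubsection{Remark}
Condition (b) requires no knowledge of $\ch L$. The weight $\Lambda_C(L)$ is obtained
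from $\lambda+\rho$ by applying the rule \eqref{eq:rule} finitely many times.

\section{Example: $B(1|1)^{(1)}$}
Let $\dot\fg=\osp(3|2)$. The even roots are $\pm2\eps,\pm\eta$ and the odd roots are
$\pm\eps$, $\pm\eps\pm\eta$. We take $(\eps,\eps)=1=-(\eta,\eta)$ and
$\dot\Sigma=\{\eps-\eta,\eta\}$. Then $h^\vee=1$ and $\drho=\frac12(\eta-\eps)$.

In this normalisation the subprincipal admissible levels of \cite{GK} are given by
$\kappa=p/q>0$ with $p$ even, and $\dot\fa=\fsp_2$. It is left open in \cite{GK},
Remark 7.3.3, whether at these levels the indecomposable $V_k(\fg)$-modules in $\CO$ are
admissible in the sense of that paper. A configuration of integral roots which could
prevent this is described in \cite{GK}, \S8.4. We show that it does occur.

\begin{prop}\label{prop:B11}
Let $p$ be even and $\lambda+\rho=\kappa\Lambda_0+p\eta$. Then $L(\lambda)$ is a
$V_k(\fg)$-module which is not admissible in the sense of \cite{GK}.
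\end{prop}
\begin{proof}
We have $k=(p-q)/q$ with $p-q$ odd, and
$\langle\lambda,(j\delta\pm2\eps)^\vee\rangle=(jk\pm1)/2$. So $j\delta\pm2\eps$ is
integral if and only if $j$ is an odd multiple of $q$. This system is a translate of
$R_{k\Lambda_0}=\{2q\ZZ\delta\pm2\eps\}$, so condition (a) of Theorem \ref{thm:class}
holds. The simple integral roots of $\fa$ are $\gamma_\pm=q\delta\pm2\eps$.

The isotropic roots orthogonal to $\lambda+\rho$ are $q\delta+\eta\pm\eps$ and their
negatives. They do not vanish on the segment $[-\frac p2\eps,\frac p2\eps]$, which lies
in $\overline\cA$, contains $0$ and joins the walls of $\gamma_\pm$. So
$\Lambda_C(L(\lambda))=\lambda+\rho$ for all chambers $C\subset\cA$ whose closures meet
this segment. Since $(\lambda+\rho,\gamma_\pm)=p>0$, condition (b) holds. Thus
$L(\lambda)$ is a $V_k(\fg)$-module.

The set $\Delta_{\lambda+\rho}$ of \cite{GK}, \S4.1.1, contains the two non-orthogonal
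isotropic roots $q\delta+\eta\pm\eps$. By its definition, it also contains their
difference $2\eps$, which is a simple root of $\fg^\#$. If $L(\lambda)$ were admissible,
then $\fg_{-2\eps}$ would act locally nilpotently on it (\cite{GK}, \S\S5.1, 5.4). This
is impossible, since $\langle\lambda,(2\eps)^\vee\rangle=\frac12$.
\end{proof}

\end{document}
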